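\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title{Provability logic beyond \(\mathsf{GL}\) for bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\GL{\mathsf{GL}}
\newcommand\IL{\mathsf{IL}}
\newcommand\ILP{\mathsf{ILP}}
\newcommand\ILM{\mathsf{ILM}}
\newcommand\PL{\mathrm{PL}}
\newcommand\Sb{\mathsf{S}^1_2}
\newcommand\IO{\mathsf{I}\Delta_0+\Omega_1}
\newcommand\EA{\mathsf{I}\Delta_0+\mathrm{exp}}
\newcommand\Prf{\mathrm{Prf}}
\newcommand\nec{\Box}
\newcommand\pos{\Diamond}
\newcommand\code[1]{\ulcorner #1\urcorner}

\begin{document}
\maketitle

\begin{abstract}
We study provability logic over bounded arithmetic, the base on which interpretability logic is usually developed.
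By Solovay's theorem, every sound theory containing \(\EA\) has provability logic \(\GL\), for any effective presentation of its axioms.
We show that exponentiation cannot be dropped, assuming an exponential form of the conjecture that there is no optimal propositional proof system.
Under this hypothesis, an explicit formula outside \(\GL\) belongs to the provability logic of a true finite extension of \(\IO\), and that logic lacks Craig interpolation.
The formula is also valid for \(\IO\) and \(\Sb\) themselves, under suitable polynomial-time definitions of their usual axioms.
For bounded arithmetic with an oracle we obtain a counterexample without any hypothesis.
\end{abstract}

\section{Introduction}

The subject of this paper is the arithmetical completeness of provability logic in weak theories.
Horvat, Sierra Miranda and Studer \cite{HSS} recently proved uniform interpolation for the interpretability logics \(\IL\) and \(\ILP\), extending Shavrukov's theorem for \(\GL\) \cite{Sha}.
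Like the other standard interpretability logics, these are conservative over \(\GL\).
They are meant to describe the so-called reasonable theories, which need only contain a weak arithmetic such as \(\Sb\) or \(\IO\) \cite{JV}.
For such theories \(\GL\) is sound, but it is not known to be the right starting point.
Solovay's completeness theorem \cite{Sol} has been established for sound theories containing \(\EA\) \cite{JJM}, and whether exponentiation is needed is a long-standing problem \cite{BerVer,BekVis}.

We show that it is needed, under the following hypothesis.

\begin{quote}
\textbf{Hypothesis (H).} For every propositional proof system \(P\) there are \(\varepsilon>0\) and tautologies \(\tau_n\), computable in time polynomial in \(n\), such that for all sufficiently large \(n\) every \(P\)-proof of \(\tau_n\) has length at least \(2^{n^\varepsilon}\).
\end{quote}
The conjecture of Kraj\'\i\v{c}ek and Pudl\'ak that no proof system is optimal says that the proof lengths of some such sequence are not polynomially bounded \cite{KP,Pud}.
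Hypothesis (H) strengthens it by asking for an exponential bound at almost every length.

The new principle is
\[
  \mathrm{(C)}\qquad \nec F(p,q)\to\nec^4\bot,
\]
where
\[
  F(p,q)\ :=\ \nec(\nec p\to\nec q)\vee\nec(\nec q\to\nec p)\ \to\ (\nec p\vee\nec q)\wedge\nec^2\bot .
\]
It is not a theorem of \(\GL\).

\begin{theorem}\label{th:main}
Assume \textup{(H)}. Let \(T_0\) be \(\Sb\), \(\IO\), or any other bounded theory in the sense of Section~\ref{sec:prelim}.
\begin{enumerate}
  \item There is a true sentence \(\theta\) such that the provability logic of \(T_0+\theta\), with its ordinary provability predicate, contains \textup{(C)}.
  \item There is a \(\Delta^b_1\) formula defining exactly the axioms of \(T_0\) for which the provability logic of \(T_0\) contains \textup{(C)}.
\end{enumerate}
In both cases the provability logic is a proper extension of \(\GL\).
\end{theorem}

Altogether, the paper makes three contributions.
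\begin{enumerate}
  \item We prove Theorem~\ref{th:main}. Some complexity assumption is unavoidable, since its conclusion implies \(\mathrm{NP}\neq\mathrm{coNP}\) (Remark~\ref{rem:needed}). It follows that a sound reasonable theory can have an interpretability logic that is not conservative over \(\GL\).
  \item We prove the analogue of part 1 unconditionally for bounded arithmetic with an oracle (Theorem~\ref{th:oracle}).
  \item We show that a true finite extension of \(\IO\) that validates (C) has a provability logic without Craig interpolation, and hence without uniform interpolation (Theorem~\ref{th:interpolation}).
\end{enumerate}
We do \emph{not} determine the provability logic of \(\Sb\) or \(\IO\) under the textbook definition of their axioms, which is the form in which the problem is usually posed.
Under (H), however, no argument that also covers their true finite extensions, or all polynomial-time definitions of their axioms, can show that this logic is \(\GL\).

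The idea of the proof is as follows.
Solovay's construction yields sentences \(\phi_1,\phi_2\) for which \(F(\phi_1,\phi_2)\) is provable.
In a bounded theory, a proof of either implication between \(\nec\phi_1\) and \(\nec\phi_2\) then forces a proof of \(\phi_1\) or of \(\phi_2\) that is only polynomially longer.
So the theory must choose a side before it has had time to check which implication was proved first.
We add an axiom tying the two implications to two hard formulas, and show that such an early choice gives a short refutation of one of them.

\textbf{Related Work.}
The closest work is that of Berarducci and Verbrugge \cite{BerVer}, who embedded a restricted class of Kripke frames into \(\IO\) and so obtained an upper bound on its provability logic.
Verbrugge and Visser \cite{VV} showed that \(\IO\) does not prove \(\Sigma\)-completeness for witness comparisons unless \(\mathrm{NP}=\mathrm{coNP}\).
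That result blocks Solovay's proof, but leaves open whether his theorem has another one.
As far as we know, no principle outside \(\GL\) was known to hold for any sound theory containing \(\Sb\) with a polynomial-time presentation, even conditionally.

Nonstandard definitions of a set of axioms go back to Feferman \cite{Fef}.
The presentation in Theorem~\ref{th:main}(2) satisfies all of L\"ob's derivability conditions, and in the presence of exponentiation presentations of this kind cannot change the provability logic of a sound theory.

From complexity theory we use the correspondence between theories and proof systems of \cite{KP}.
Our view of Solovay's construction as a choice that cannot be made quickly was suggested by the results on single-valued refinements of \(\mathrm{NP}\) functions \cite{HNOS} and by the impossibility of asynchronous consensus \cite{FLP}.
Neither result is used in the proofs.

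\textbf{Summary of Sections.}
Section~\ref{sec:prelim} collects what we need about bounded arithmetic and lengths of proofs.
Section~\ref{sec:theories} defines the theories and checks that they prove (C).
Section~\ref{sec:soundness} shows that they are sound, which is the main step.
Section~\ref{sec:oracle} treats oracles, and Section~\ref{sec:interpolation} treats interpolation.

\section{Preliminaries}\label{sec:prelim}

Here we fix notation, recall some standard facts and put (H) into the form we need.

\subsection{Bounded arithmetic}

We work in the language of Buss \cite{Bus}, and identify \(\IO\) with its definitional extension \(\mathsf{S}_2\).
Numerals are binary, and \(|x|\) is the length of \(x\).
We write \(\bar n\) for the numeral of \(n\), omitting the bar when this is harmless.

Every theory we consider contains \(\Sb\) and comes with an \emph{axiom formula}, i.e., a formula \(\alpha(x)\) that is \(\Delta^b_1\) in \(\Sb\) and defines its set of axioms.
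From \(\alpha\) we obtain the usual Hilbert-style proof predicate \(\Prf_\alpha(z,x)\) and the provability predicate \(\nec_\alpha x:=\exists z\,\Prf_\alpha(z,x)\).
A \emph{bounded theory} is a true theory that is equivalent to a set of universal closures of bounded formulas.
Both \(\Sb\) and \(\IO\) are bounded theories.

The following facts are standard; see \cite{Bus,HP,WP}.
\begin{enumerate}
  \item[(B1)] \(\Sb\) verifies L\"ob's derivability conditions for \(\nec_\alpha\). It also proves \(\sigma\to\nec_\alpha\sigma\) for every \(\exists\Sigma^b_1\) sentence \(\sigma\).
  \item[(B2)] For every \(\Sigma^b_1\) formula \(\sigma(\vec x)\), each true instance \(\sigma(\vec n)\) has an \(\Sb\)-proof of length polynomial in \(|\vec n|\). This is provable in \(\Sb\).
  \item[(B3)] For every bounded formula \(\delta(x)\), each true instance \(\delta(n)\) has an \(\Sb\)-proof of length \(2^{|n|^{O(1)}}\), obtained by exhaustive search.
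  \item[(B4)] (Parikh's theorem \cite{Par}.) If a bounded theory proves \(\forall z\,\exists z'\,\delta(z,z')\) with \(\delta\) bounded, then for some \(c\) it proves \(\forall z\,\exists z'\,(|z'|\leq(|z|+2)^c\wedge\delta(z,z'))\).
\end{enumerate}

\subsection{Provability logic}

Let \(T\) be a theory with axiom formula \(\alpha\).
A \emph{realization} of a modal formula replaces its variables by sentences and \(\nec\) by \(\nec_\alpha\).
The \emph{provability logic} \(\PL(T,\alpha)\) consists of the formulas all of whose realizations are provable in \(T\).
It contains \(\GL\) by (B1) and the diagonal lemma.
We omit \(\alpha\) when it is understood.

\begin{lemma}\label{lm:notGL}
\textup{(C)} is not a theorem of \(\GL\).
\end{lemma}
\begin{proof}
Take the transitive tree generated by
\[
  w_4\to w_3\to w_2,\qquad w_2\to v_1\to v_1',\qquad w_2\to v_2\to v_2'.
\]
Let \(p\) hold only at \(v_1'\) and \(q\) only at \(v_2'\).
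The consequent of \(F\) holds at \(v_1,v_2,v_1',v_2'\).
Each \(w_i\) sees \(v_1\), where \(\nec p\wedge\neg\nec q\) holds, and \(v_2\), where \(\nec q\wedge\neg\nec p\) holds.
So the antecedent of \(F\) fails at \(w_i\).
Thus \(F\) holds everywhere, while \(\nec^4\bot\) fails at \(w_4\).
\end{proof}

\begin{definition}
A \emph{fork} of \(T\) is a pair of sentences \((\phi_1,\phi_2)\) such that \(T\vdash F(\phi_1,\phi_2)\).
For any pair of sentences we write
\[
  \psi_1:=\nec\phi_1\to\nec\phi_2,\qquad
  \psi_2:=\nec\phi_2\to\nec\phi_1,\qquad
  \pi:=\nec\psi_1\vee\nec\psi_2 .
\]
Thus \(F(\phi_1,\phi_2)\) is \(\pi\to(\nec\phi_1\vee\nec\phi_2)\wedge\nec^2\bot\).
\end{definition}

In these sentences \(\phi_1\) and \(\phi_2\) occur only through their codes, so we can quantify over them inside arithmetic.

\subsection{Hard formulas}

Hypothesis (H) is used only through the next lemma.

\begin{lemma}\label{lm:hard}
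Assume \textup{(H)} and let \(S\) be a true theory.
There is a \(\Sigma^b_1\) formula \(a(x)\), false of every number, such that for all sufficiently large \(n\) the sentence \(\neg a(n)\) has no \(S\)-proof of length at most \(n\).
\end{lemma}
\begin{proof}
Let \(P\) be the proof system in which a proof of \(\tau\) is an \(S\)-proof of ``\(\tau\) is a tautology''.
Take \(\varepsilon\) and \((\tau_k)_k\) from (H), and choose \(d\geq 2/\varepsilon\).
Let \(a(x)\) say that \(\tau_{|x|^d}\) has a falsifying assignment.
By (B2), an \(S\)-proof of \(\neg a(n)\) of length at most \(n\) gives a \(P\)-proof of \(\tau_{|n|^d}\) of length \(n^{O(1)}\).
For large \(n\) this is less than \(2^{|n|^2}\), contrary to (H).
\end{proof}

We call such a formula \emph{hard for \(S\)}.

\section{Theories that prove (C)}\label{sec:theories}

In this section we define the theories of Theorem~\ref{th:main}.
They will prove (C) by design, and the work will lie in showing that they are sound.

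Assume (H), and fix a bounded theory \(T_0\) with axiom formula \(\alpha_0\) and provability predicate \(\nec_0\).
Make the following choices, in this order.
\begin{enumerate}
  \item \(S\) is the true theory consisting of \(T_0\), Peano arithmetic, and all sentences \(\nec_0\gamma\to\gamma\).
  \item \(b(x)\) is hard for \(S\), with the lower bound holding from \(n_0\) on.
  \item \(S'\) is \(S\) together with the true sentence
  \begin{equation}\tag{LB}
    \text{``for all \(x\geq n_0\), the sentence \(\neg b(\bar x)\) has no \(S\)-proof of length at most \(x\)''.}
  \end{equation}
  \item \(a(x)\) is hard for \(S'\).
\end{enumerate}

\begin{definition}\label{def:theory}
Given a number \(u_0\), we define simultaneously an axiom formula \(\alpha\), two deterministic machines \(M_1,M_2\) and a sentence \(\theta\).
We write \(T\) for the theory defined by \(\alpha\), and \(\Prf\) and \(\nec\) for its proof and provability predicates.
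The sentences \(F(\phi_1,\phi_2)\) and \(\psi_i\) are formed with this \(\nec\).
\begin{enumerate}
  \item The formula \(\alpha(x)\) has two versions, one for each part of Theorem~\ref{th:main}.
  \begin{enumerate}
    \item[(I)] \(\alpha_0(x)\) holds, or \(x=\code{\theta}\).
    \item[(II)] \(\alpha_0(x)\) holds, or \(x=\code{\theta\wedge\bar w=\bar w}\) where \(w\) is a \(T_0\)-proof of a sentence of the form \(F(\phi_1,\phi_2)\).
  \end{enumerate}
  \item \(M_1\) searches for a \(T\)-proof of a sentence of the form \(\theta\wedge F(\phi_1,\phi_2)\). It outputs the pair \((\phi_1,\phi_2)\) from the first such proof.
  \item \(M_2\) runs \(M_1\). For the resulting pair it searches for a number \(c\) and a \(T_0\)-proof of
  \begin{equation}\label{eq:bound}
    \forall z\,\Big(\bigvee_{i=1,2}\Prf(z,\code{\psi_i})\to
    \exists z'\,\Big(|z'|\leq(|z|+2)^c\wedge\bigvee_{i=1,2}\Prf(z',\code{\phi_i})\Big)\Big).
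  \end{equation}
  If it finds them, it lets \(u\) be the maximum of \(u_0\), \(c\) and the number of steps taken so far. It then outputs
  \[
    m:=2^{2^u}\qquad\text{and}\qquad n:=2^{u^3}.
  \]
  \item \(\theta\) is the conjunction of
  \[
    \chi:=\ \forall\phi_1,\phi_2\ \big(\nec F(\phi_1,\phi_2)\to\nec^3\bot\big)
  \]
  and the sentence saying that whenever \(M_1\) outputs \((\phi_1,\phi_2)\) and \(M_2\) outputs \((m,n)\), we have
  \[
    (a(m)\to\psi_1)\wedge(\neg b(n)\to\psi_2).
  \]
\end{enumerate}
\end{definition}

The circularity is resolved by the usual diagonal construction.
We write the formulas and programs as templates with a parameter \(e\), and let \(e\) code the templates together with \(u_0\).
The codes of the resulting formulas are computed from \(e\) in polynomial time, so \(\alpha\) is \(\Delta^b_1\) in both versions.
The templates do not depend on \(u_0\), which enters only through the numeral \(\bar e\).
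This makes the estimates of the next section uniform in \(u_0\).

\begin{lemma}\label{lm:basic}
In both versions, \(\Sb\) proves the following for all sentences \(\gamma,\phi_1,\phi_2\).
\begin{enumerate}
  \item \(\nec\gamma\to\nec_0(\theta\to\gamma)\).
  \item \(\nec F(\phi_1,\phi_2)\to\nec\theta\).
  \item \(\nec F(\phi_1,\phi_2)\to\nec^4\bot\).
\end{enumerate}
In particular, \textup{(C)} belongs to \(\PL(T,\alpha)\).
\end{lemma}
\begin{proof}
Proof of 1. Every new axiom follows logically from \(\theta\), so this is the formalized deduction theorem.

Proof of 2. In version (I), \(\theta\) is an axiom.
In version (II), let \(w\) be a proof of \(F(\phi_1,\phi_2)\).
If \(w\) uses a new axiom, that axiom implies \(\theta\).
Otherwise \(w\) is a \(T_0\)-proof, and \(\theta\wedge\bar w=\bar w\) is an axiom.

Proof of 3. From \(\nec F(\phi_1,\phi_2)\) we get \(\nec\chi\) by 2, and \(\nec\nec F(\phi_1,\phi_2)\) by (B1).
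Together these give \(\nec\nec^3\bot\).
\end{proof}

\section{Soundness}\label{sec:soundness}

We now show that \(T\) has no fork when \(u_0\) is large.
This will make \(\theta\) true, and in version (II) it will mean that no axiom is ever added.
The argument is the same for both versions.

\subsection{Consequences of a fork}

Suppose throughout this subsection that \(T\) has a fork.
Then \(T\vdash\theta\) by Lemma~\ref{lm:basic}, so \(M_1\) halts.
Let \((\phi_1,\phi_2)\) be its output, and write \(F\) for \(F(\phi_1,\phi_2)\).
We have
\[
  T_0+\theta\vdash F\qquad\text{and}\qquad T_0\vdash\nec F.
\]
The theory \(T\) need not be bounded, so Parikh's theorem does not apply to it.
The first lemma moves the relevant part of \(F\) down to \(T_0\).

\begin{lemma}\label{lm:decide}
\(T_0\) proves
\begin{enumerate}
  \item \(\nec\phi_1\vee\nec\phi_2\to\pi\),
  \item \(\pi\to\chi\),
  \item \(\pi\to\nec\phi_1\vee\nec\phi_2\).
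\end{enumerate}
Consequently, \(M_2\) halts.
\end{lemma}
\begin{proof}
Proof of 1. The sentence \(\nec\phi_1\) implies \(\nec\nec\phi_1\), and hence \(\nec\psi_2\).
Symmetrically, \(\nec\phi_2\) implies \(\nec\psi_1\).

Proof of 2. By (B1), \(\pi\) implies \(\nec\pi\).
With \(\nec F\) this gives \(\nec^3\bot\), which implies \(\chi\).

Proof of 3. Reason in \(T_0\), and assume \(\pi\), \(\neg\nec\phi_1\) and \(\neg\nec\phi_2\).
Then \(\psi_1\) and \(\psi_2\) hold.
Since \(T_0\) proves that \((\phi_1,\phi_2)\) is the only output of \(M_1\), the second conjunct of \(\theta\) holds, whatever \(M_2\) does.
The first conjunct holds by 2.
So we have \(\theta\), hence \(F\), and hence \(\nec\phi_1\vee\nec\phi_2\), a contradiction.

Finally, 3 and (B4) show that \(T_0\) proves \eqref{eq:bound} for some \(c\).
So the search of \(M_2\) succeeds.
\end{proof}

Let \(c,u,m,n\) be the numbers computed by \(M_2\).
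The proofs found by the two machines have length \(O(u)\), and so do \(\bar e\), \(\theta\), \(\phi_1\) and \(\phi_2\).
The whole computation of \(M_2\), including the writing of its output, has length \(2^{O(u)}\).
Here and below, the constants in \(O(\cdot)\) depend only on \(T_0\), \(a\), \(b\) and the templates, and not on \(u_0\).

The next lemma says that the choice between \(\phi_1\) and \(\phi_2\) carries information about the two hard formulas.

\begin{lemma}\label{lm:information}
The following hold, with proofs of length \(2^{O(u)}\).
\begin{enumerate}
  \item \(T\vdash a(m)\to\psi_1\) and \(T\vdash\neg b(n)\to\psi_2\).
  \item \(S\vdash\nec\phi_1\to a(m)\wedge\neg\nec\phi_2\).
  \item \(S\vdash\nec\phi_2\to\neg b(n)\).
\end{enumerate}
\end{lemma}
\begin{proof}
By (B2), \(T_0\) verifies the two computations with proofs of length \(2^{O(u)}\).
Since outputs are provably unique, it has a proof of that length of
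\begin{equation}\label{eq:theta}
  \theta\ \leftrightarrow\ \chi\wedge(a(m)\to\psi_1)\wedge(\neg b(n)\to\psi_2).
\end{equation}
Together with the \(T\)-proof of \(\theta\) found by \(M_1\), this gives 1.

For 2 and 3, note that \(S+\theta\) proves \(\nec\gamma\to\gamma\) for each \(\gamma\), by Lemma~\ref{lm:basic}(1) and reflection for \(T_0\).
Taking \(F\), \(\nec\bot\) and \(\bot\) for \(\gamma\), we see that \(S+\theta\) proves \(F\) and \(\neg\nec^2\bot\), and therefore \(\neg\pi\).
By Lemma~\ref{lm:decide}(1) and (2),
\begin{equation}\label{eq:false}
  S\vdash\ \nec\phi_1\vee\nec\phi_2\ \to\ \neg\theta\wedge\chi .
\end{equation}
This proof consists of a verification of the proof found by \(M_1\) and a fixed number of instances of reflection and of fixed theorems of \(\Sb\).
So its length is polynomial in \(u\).

Now reason in \(S\).
If \(\nec\phi_1\), then \(\psi_2\) holds.
By \eqref{eq:theta} and \eqref{eq:false}, the conjunct \(a(m)\to\psi_1\) must fail, which gives \(a(m)\) and \(\neg\nec\phi_2\).
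If \(\nec\phi_2\), then \(\psi_1\) holds.
So \(\neg b(n)\to\psi_2\) must fail, which gives \(\neg b(n)\).
\end{proof}

\subsection{A short refutation}

We play two lengths of proofs against each other.
A witness for \(a(m)\) would force a choice by length \(2^{O(u^2)}\), which is too early to know that \(b(n)\) is false.
The actual refutation of \(b(n)\) forces a choice by length \(2^{u^{O(1)}}\), which is too early to know that \(a(m)\) is false.

\begin{theorem}\label{th:nofork}
If \(u_0\) is sufficiently large, then \(T\) has no fork.
\end{theorem}
\begin{proof}
Suppose it has one, and keep the notation above.
We construct an \(S'\)-proof of \(\neg a(m)\) of length \(2^{u^{O(1)}}\).

\emph{Step 1: \(S\) proves \(\neg\nec\phi_1\) in length \(2^{u^{O(1)}}\).}
The sentence \(\neg b(n)\) is true and \(|n|=u^3+1\).
By (B3) it has a proof of length \(2^{u^{O(1)}}\).
By Lemma~\ref{lm:information}(1), \(\psi_2\) has a \(T\)-proof of length \(2^{u^{O(1)}}\).
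The sentence \eqref{eq:bound} is true, because \(T_0\) proves it, and \(c\leq u\).
Hence \(\phi_1\) or \(\phi_2\) has a \(T\)-proof of length \(2^{u^{O(1)}}\).

Since \(S\) is true and \(a(m)\) is false, Lemma~\ref{lm:information}(2) shows that \(T\nvdash\phi_1\).
So the proof just obtained is a proof of \(\phi_2\).
By (B2), \(S\) proves \(\nec\phi_2\) in length \(2^{u^{O(1)}}\).
Lemma~\ref{lm:information}(2) turns this into a proof of \(\neg\nec\phi_1\).

\emph{Step 2: \(S'\) proves \(a(m)\to\nec\phi_1\) in length \(2^{O(u)}\).}
Reason in \(S'\) and assume \(a(m)\).
Since \(|m|=2^u+1\), the formalized version of (B2) gives a \(T\)-proof of \(a(m)\) of length \(2^{O(u)}\).
Appending the proof from Lemma~\ref{lm:information}(1), we get a \(T\)-proof of \(\psi_1\) of length \(2^{O(u)}\).
By \eqref{eq:bound}, \(\phi_1\) or \(\phi_2\) has a \(T\)-proof of length \(2^{O(u^2)}\).

Suppose that \(\phi_2\) has such a proof.
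By (B2) again, \(\nec\phi_2\) has an \(S\)-proof of length \(2^{O(u^2)}\).
Appending the proof from Lemma~\ref{lm:information}(3), we get an \(S\)-proof of \(\neg b(n)\) of length \(2^{O(u^2)}\).
For large \(u_0\) this length is at most \(2^{u^3}=n\), and \(n\geq n_0\).
This contradicts (LB), so \(\nec\phi_1\).

This argument in \(S'\) uses a fixed number of fixed theorems about proofs, the proof of \eqref{eq:bound}, inequalities between numerals of length \(2^{O(u)}\), and the verification of two explicitly given proofs of length \(2^{O(u)}\).
Its length is therefore \(2^{O(u)}\).

Together the two steps give an \(S'\)-proof of \(\neg a(m)\) of length \(2^{u^{O(1)}}\).
Since \(u\geq u_0\), for large \(u_0\) this is less than \(2^{2^u}=m\).
This contradicts the hardness of \(a\) for \(S'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take \(u_0\) as in Theorem~\ref{th:nofork}.
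No sentence \(F(\phi_1,\phi_2)\) is provable in \(T\).
Hence \(\chi\) is true and \(M_1\) does not halt, so \(\theta\) is true.
In version (I), \(T\) is the true theory \(T_0+\theta\) with its ordinary axiom formula.
In version (II), no sentence \(F(\phi_1,\phi_2)\) has a \(T_0\)-proof, so \(\alpha\) defines the same set as \(\alpha_0\).
In both versions, Lemmas~\ref{lm:basic} and~\ref{lm:notGL} show that (C) belongs to \(\PL(T,\alpha)\) and not to \(\GL\).
\end{proof}

\subsection{Consequences}

The first corollary concerns interpretability logic, where \(\nec A\) abbreviates \(\neg A\rhd\bot\).

\begin{corollary}
Assume \textup{(H)}. There is a true finite extension of \(\Sb\) whose interpretability logic is not conservative over \(\GL\). In particular, it is contained neither in \(\ILP\) nor in \(\ILM\).
\end{corollary}
\begin{proof}
The logic of the theory in Theorem~\ref{th:main}(1) contains (C), whereas \(\ILP\) and \(\ILM\) are conservative over \(\GL\).
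\end{proof}

The second corollary concerns \(\Sb\) and \(\IO\) with their textbook provability predicates.
The \emph{diagonalizable algebra} of a theory is its Lindenbaum algebra with the operation \(\nec\).

\begin{corollary}
Assume \textup{(H)}. There is an \(\forall\exists\) sentence that holds in the diagonalizable algebra of every extension of \(\EA\) and fails in those of \(\Sb\) and \(\IO\).
\end{corollary}
\begin{proof}
Let \(F^t\) be \(F\) with \(\nec(t\to\cdot)\) in place of \(\nec\).
The sentence \(\forall t\,\exists p\,\exists q\ (t\leq F^t(p,q))\) says that every finite extension of the theory has a fork.
By Theorem~\ref{th:nofork} it fails for bounded theories.

Let \(U\) contain \(\EA\).
Apply Solovay's construction \cite{Sol,JJM} to the subtree with root \(w_2\) in Lemma~\ref{lm:notGL}.
It gives sentences \(\lambda_v\) such that \(U\) proves that exactly one of them holds, that \(\lambda_v\to\pos\lambda_{v'}\) whenever \(v\) sees \(v'\), and, for \(v\neq w_2\), that \(\lambda_v\to\nec\bigvee\{\lambda_{v'}\mid v\text{ sees }v'\}\).
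These properties do not require \(U\) to be sound.
The case distinction in Lemma~\ref{lm:notGL} shows that \((\lambda_{v_1'},\lambda_{v_2'})\) is a fork of \(U\).
\end{proof}

\begin{remark}\label{rem:needed}
Suppose \(\mathrm{NP}=\mathrm{coNP}\).
Add to \(\IO\) the true axiom saying that a particular \(\Sigma^b_1\) formula defines the tautologies.
In the resulting bounded theory every bounded formula is equivalent to a \(\Sigma^b_1\) formula.
So all its extensions verify full \(\Sigma_1\)-completeness, and Solovay's theorem holds for the sound ones by the usual proof; see \cite{JJM,BerVer}.
Thus the conclusion of Theorem~\ref{th:main}, for all bounded theories, implies \(\mathrm{NP}\neq\mathrm{coNP}\).
For the same reason, any counterexample over \(\IO\) shows that this theory does not prove \(\mathrm{NP}=\mathrm{coNP}\).
\end{remark}

\section{Bounded arithmetic with an oracle}\label{sec:oracle}

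We now replace the hard formulas by an uninterpreted predicate \(X\), which removes the need for (H).

Let \(T_0\) be \(\Sb(X)\) or \(\mathsf{S}_2(X)\), where \(X\) may occur in the induction axioms.
Given a sentence \(\theta\), let \(\alpha(x)\) say that \(x\) is an axiom of \(T_0\), or is \(\theta\), or belongs to the diagram
\[
  \{X(\bar k)\mid X(k)\}\cup\{\neg X(\bar k)\mid\neg X(k)\}.
\]
For \(Y\subseteq\mathbb N\), let \(T^Y\) be the theory that \(\alpha\) defines in \((\mathbb N,Y)\).
The diagram supplies the new atomic cases in the proofs of (B1) and (B2).
So \(\nec:=\nec_\alpha\) satisfies the derivability conditions over \(T^\varnothing\), and \(\GL\) is sound for it.
Parikh's theorem holds in the extended language too.

\begin{theorem}\label{th:oracle}
There is a sentence \(\theta\) such that \(T^\varnothing\) is true in \((\mathbb N,\varnothing)\) and proves every realization of \textup{(C)}.
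\end{theorem}
\begin{proof}
Let \(M\) be an ordinary machine that searches for a \(T^\varnothing\)-proof of a sentence \(F(\phi_1,\phi_2)\) and outputs the first pair found.
By diagonalization, let \(\theta\) be the conjunction of \(\chi\) and the sentence saying that whenever \(M\) outputs \((\phi_1,\phi_2)\), we have
\[
  (\exists y\,X(2y)\to\psi_1)\wedge(\exists y\,X(2y+1)\to\psi_2).
\]
The conjunct \(\chi\) gives every realization of (C).
If \(M\) does not halt, then \(\theta\) is true in \((\mathbb N,\varnothing)\) and we are done.

So suppose that \(M\) outputs \((\phi_1,\phi_2)\).
The proof it found uses axioms \(\neg X(\bar k)\) only for \(k\) below some \(k_0\).
Let \(T_1\) be \(T_0+\{\neg X(\bar k)\mid k<k_0\}\).
Then \(T_1+\theta\vdash F\) and \(T_1\vdash\nec F\), so the proof of Lemma~\ref{lm:decide} goes through in \(T_1\).
Hence there is a \(c\) for which \eqref{eq:bound} holds in every \((\mathbb N,Y)\) with \(Y\subseteq[k_0,\infty)\).

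Fix such a \(Y\), and suppose that \(T^Y\vdash\phi_1\).
Then \(\pi\), \(\chi\) and \(\psi_2\) hold in \((\mathbb N,Y)\).
If \(\theta\) held there, then \(T^Y\) would be true, while \(F\) would give \(\nec^2\bot\), which is impossible.
So \(\exists y\,X(2y)\to\psi_1\) fails.
With the symmetric argument we obtain:
\begin{enumerate}
  \item[(i)] If \(T^Y\vdash\phi_1\), then \(Y\) has an even element and \(T^Y\nvdash\phi_2\).
  \item[(ii)] If \(T^Y\vdash\phi_2\), then \(Y\) has an odd element.
\end{enumerate}

Let \(\ell\) be large and let \(y\) be a number of length \(\ell\).
In \(T^{\{y\}}\) there is a proof of length \(\ell^{O(1)}\) of \(\psi_1\) if \(y\) is even, and of \(\psi_2\) if \(y\) is odd.
By \eqref{eq:bound}, (i) and (ii), there is a \(T^{\{y\}}\)-proof \(z_y\) of length \(\ell^{O(1)}\) whose conclusion is \(\phi_1\) if \(y\) is even, and \(\phi_2\) if \(y\) is odd.

There are \(N=2^{\ell-2}\) even numbers \(y\) and \(N\) odd numbers \(y'\) of length \(\ell\).
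The number of pairs \((y,y')\) for which \(z_y\) uses the axiom \(\neg X(\overline{y'})\), or \(z_{y'}\) uses the axiom \(\neg X(\bar y)\), is at most \(2N\ell^{O(1)}<N^2\).
For any other pair, both \(z_y\) and \(z_{y'}\) are proofs in \(T^{\{y,y'\}}\).
This theory then proves both \(\phi_1\) and \(\phi_2\), contrary to (i).
\end{proof}

\section{Failure of interpolation}\label{sec:interpolation}

We finally show that (C) is incompatible with interpolation.
Throughout this section \(T\) is a true finite extension of \(\IO\) with its ordinary provability predicate, and (H) is not assumed.

We need two known facts, for every sentence \(\gamma\) and every bounded formula \(\delta\).
As usual, \(\dot z\) indicates that the numeral of \(z\) is substituted inside the box.
\begin{enumerate}
  \item[(R1)] \(T\vdash\forall z\,\nec\big(\exists z'{\leq}\dot z\ \Prf(z',\code{\gamma})\to\gamma\big)\).
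  \item[(R2)] \(T\vdash\forall z\,\nec\big(\delta(\dot z)\to\nec\delta(\dot z)\big)\).
\end{enumerate}
The first is the small reflection principle \cite{VV}, which passes to finite extensions by the deduction theorem.
For the second, \(\EA\) proves \(\delta(z)\to\nec\delta(\dot z)\).
So for some \(k\), the theory \(\IO\) proves this for all \(z\) whose \(k\)-fold exponential exists.
By the method of definable cuts, \(\IO\) also verifies that the existence of this exponential is provable for every numeral; see \cite{WP,BerVer}.

The next lemma gives a sentence \(\nec\phi\) that lies verifiably between \(\nec\bot\) and \(\nec^2\bot\).
Its proof follows \cite{BerVer,VV} in using small reflection as a substitute for \(\Sigma_1\)-completeness.

\begin{lemma}\label{lm:between}
There is a sentence \(\phi\) such that, for \(\gamma_1:=\nec\phi\to\nec\bot\) and \(\gamma_2:=\nec^2\bot\to\nec\phi\),
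\[
  T\vdash\ \nec\phi\vee\nec\gamma_1\vee\nec\gamma_2\ \to\ \nec^2\bot .
\]
\end{lemma}
\begin{proof}
By diagonalization let \(T\vdash\phi\leftrightarrow\neg(\nec\phi\wedge\rho)\), where
\[
  \rho:=\exists y\,\big(\Prf(y,\code{\gamma_2})\wedge\forall y'{<}y\ \neg\Prf(y',\code{\gamma_1})\big).
\]
Since \(\nec\phi\) implies \(\nec\gamma_2\), we need only consider the last two disjuncts.
Reason in \(T\), and let \(z\) be a proof of \(\gamma_1\) or of \(\gamma_2\).
This fact is provable, so \(\rho\) is provably equivalent to its restriction to \(y\leq\dot z\).
By (R2),
\[
  \nec\big((\rho\to\nec\rho)\wedge(\neg\rho\to\nec\neg\rho)\big).
\]
We also have
\[
  \nec\big((\rho\to\gamma_2)\wedge(\neg\rho\to\gamma_1)\big).
\]
Indeed, if \(z\) proves \(\gamma_1\), then \(\rho\) provably implies that \(\gamma_2\) has a proof \(\leq\dot z\), and (R1) applies.
If \(z\) proves \(\gamma_2\), then \(\neg\rho\) provably implies that \(\gamma_1\) has a proof \(\leq\dot z\), and (R1) applies again.

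Now reason inside the box and assume \(\nec^2\bot\).
If \(\rho\) holds, then \(\gamma_2\) gives \(\nec\phi\).
Hence \(\nec(\nec\phi\wedge\rho)\), that is, \(\nec\neg\phi\), and so \(\nec\bot\).
If \(\rho\) fails, then \(\nec\neg\rho\) gives \(\nec\phi\), and \(\gamma_1\) gives \(\nec\bot\).
We have shown \(\nec(\nec^2\bot\to\nec\bot)\), and L\"ob's axiom yields \(\nec^2\bot\).
\end{proof}

\begin{theorem}\label{th:interpolation}
If \textup{(C)} belongs to \(\PL(T)\), then \(\PL(T)\) does not have Craig interpolation.
In particular, under \textup{(H)} some true finite extension of \(\IO\) has a provability logic without Craig interpolation.
\end{theorem}
\begin{proof}
Let \(D:=\pos\top\wedge\nec^2\bot\), which holds at exactly the worlds of height \(1\) in a finite \(\GL\)-model.
Define
\begin{align*}
  K(s)&:=(s\to D)\wedge\big(\pos^2\top\to\pos s\wedge\pos(D\wedge\neg s)\big),\\
  E(s)&:=K\wedge\nec K\wedge\pos^4\top\wedge\nec^5\bot,\\
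  A(p,s)&:=\nec p\leftrightarrow\nec\bot\vee s,\\
  B(q,s)&:=\nec q\leftrightarrow\nec\bot\vee(D\wedge\neg s).
\end{align*}
Suppose \(K\wedge A\wedge B\) holds at a world and at all its successors.
At that world \(\nec(\nec p\to\nec q)\) implies \(\nec\neg s\), and \(\nec(\nec q\to\nec p)\) implies \(\nec\neg(D\wedge\neg s)\).
By \(K\), each of these implies \(\nec^2\bot\), which by \(A\) and \(B\) implies \(\nec p\vee\nec q\).
Hence \(\GL\vdash\nec(K\wedge A\wedge B)\to\nec F(p,q)\).
By (C), the formula
\[
  E\wedge\nec A\ \to\ \neg\nec B
\]
belongs to \(\PL(T)\).
Suppose it has an interpolant \(I(s)\).

In finite \(\GL\)-models, any two worlds that satisfy \(K\wedge\nec K\) and agree in height and in the value of \(s\) are bisimilar with respect to \(s\).
This is because \(s\) holds only at height \(1\), and a world of height at least \(2\) sees both values of \(s\) at height \(1\).
So all worlds satisfying \(E\) agree on \(I\), and \(\GL\) proves \(E\to I\) or \(E\to\neg I\).
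It follows that \(\PL(T)\) contains \(\neg(E\wedge\nec B)\) or \(\neg(E\wedge\nec A)\).

Take \(\phi\) from Lemma~\ref{lm:between}.
If \(p\) is realized as \(\phi\) and \(s\) as \(\pos\top\wedge\nec\phi\), the lemma shows that \(T\) proves \(K\wedge A\).
If \(q\) is realized as \(\phi\) and \(s\) as \(D\wedge\neg\nec\phi\), it shows that \(T\) proves \(K\wedge B\).
In either case we conclude that \(T\vdash\nec^5\bot\to\nec^4\bot\).
By L\"ob's theorem \(T\vdash\nec^4\bot\), which is impossible because \(T\) is true.
\end{proof}

\section{Future work}

The main remaining question is whether \(\Sb\) and \(\IO\) prove (C) for their textbook provability predicates.
Our argument uses the axiom \(\theta\) to connect hard formulas with the two sides of a fork.
Without it, one would have to find such a connection among the proofs of the theory itself.
We expect this to require lower bounds for finite consistency statements of the kind conjectured in \cite{Pud}, formalized in a weak arithmetic.

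It would also be good to weaken (H).
The proof needs hardness at lengths chosen after the fork is known, so it does not work from the bare nonexistence of an optimal proof system.

Lastly, one can ask which extensions of \(\GL\) occur as provability logics of sound theories without exponentiation.
By Theorem~\ref{th:interpolation}, under (H) they cannot all have a proof theory that yields interpolation in the manner of \cite{HSS}.

\renewcommand\refname{Bibliography}
\begin{thebibliography}{99}
\bibitem{BekVis} L. Beklemishev and A. Visser. Problems in the logic of provability. In \emph{Mathematical Problems from Applied Logic I}, Springer, 2006, 77--136.
\bibitem{BerVer} A. Berarducci and R. Verbrugge. On the provability logic of bounded arithmetic. \emph{Annals of Pure and Applied Logic} 61 (1993), 75--93.
\bibitem{Bus} S. Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.
\bibitem{Fef} S. Feferman. Arithmetization of metamathematics in a general setting. \emph{Fundamenta Mathematicae} 49 (1960), 35--92.
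\bibitem{FLP} M. Fischer, N. Lynch and M. Paterson. Impossibility of distributed consensus with one faulty process. \emph{Journal of the ACM} 32 (1985), 374--382.
\bibitem{HP} P. H\'ajek and P. Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.
\bibitem{HNOS} L. Hemaspaandra, A. Naik, M. Ogihara and A. Selman. Computing solutions uniquely collapses the polynomial hierarchy. \emph{SIAM Journal on Computing} 25 (1996), 697--708.
\bibitem{HSS} S. Horvat, B. Sierra Miranda and T. Studer. Uniform interpolation for interpretability logic. arXiv preprint, November 2025.
\bibitem{JJM} D. de Jongh, M. Jumelet and F. Montagna. On the proof of Solovay's theorem. \emph{Studia Logica} 50 (1991), 51--69.
\bibitem{JV} J. Joosten and A. Visser. The interpretability logic of all reasonable arithmetical theories. \emph{Erkenntnis} 53 (2000), 3--26.
\bibitem{KP} J. Kraj\'\i\v{c}ek and P. Pudl\'ak. Propositional proof systems, the consistency of first order theories and the complexity of computations. \emph{Journal of Symbolic Logic} 54 (1989), 1063--1079.
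\bibitem{Par} R. Parikh. Existence and feasibility in arithmetic. \emph{Journal of Symbolic Logic} 36 (1971), 494--508.
\bibitem{Pud} P. Pudl\'ak. Incompleteness in the finite domain. \emph{Bulletin of Symbolic Logic} 23 (2017), 405--441.
\bibitem{Sha} V. Shavrukov. Subalgebras of diagonalizable algebras of theories containing arithmetic. \emph{Dissertationes Mathematicae} 323 (1993).
\bibitem{Sol} R. Solovay. Provability interpretations of modal logic. \emph{Israel Journal of Mathematics} 25 (1976), 287--304.
\bibitem{VV} R. Verbrugge and A. Visser. A small reflection principle for bounded arithmetic. \emph{Journal of Symbolic Logic} 59 (1994), 785--812.
\bibitem{WP} A. Wilkie and J. Paris. On the scheme of induction for bounded arithmetic formulas. \emph{Annals of Pure and Applied Logic} 35 (1987), 261--302.
\end{thebibliography}

\end{document}
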